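# Dynamics for spherical spin glasses: Gibbs initial conditions at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the thermodynamic limit of the correlation, response and energy along the Langevin dynamics of a spherical mixed $p$-spin model, started from a Gibbs sample at an arbitrary temperature. The mixture need not be generic, an external field is allowed, and nothing is assumed about the Parisi measure, so full replica symmetry breaking is covered. The limit solves a closed system with one auxiliary function for each point in the support of the Parisi measure. Deviations have exponentially small probability, for both the soft and the hard spherical constraint. At zero initial temperature we obtain a limit which holds simultaneously for all near ground states.

## 1. Introduction

On time scales that do not grow with the dimension $N$, the Langevin dynamics of a mean-field spin glass is expected to obey deterministic equations. We study the case in which the system is first equilibrated at one temperature and then evolves at another.

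For $x,y\in\mathbb R^N$ write $x\cdot y=N^{-1}\langle x,y\rangle$ and $|x|^2=x\cdot x$, and let $\mathbb S_N=\{|x|=1\}$. Fix $1<r_\star<\bar r\le\infty$ and a mixture
$$\nu(r)=\sum_{p\ge1}b_p^2r^p,\qquad b_p\ge 0,\qquad \limsup_{p} b_p^{1/p}\le 1/\bar r,\qquad \nu''\not\equiv0. \tag{1.1}$$
With tensors $J=(J^{(p)})$ of independent standard Gaussian entries, set
$$H(x)=\sum_{p\ge1}b_pN^{-(p-1)/2}\langle J^{(p)},x^{\otimes p}\rangle,\qquad \mathbb E H(x)H(y)=N\nu(x\cdot y). \tag{1.2}$$
The term $p=1$ is an external field. For $\beta_0\ge0$ put $\lambda=2\beta_0$ and $\xi=\lambda^2\nu$. The Gibbs measure $G_N$ has density proportional to $e^{\lambda H}$ with respect to the uniform probability measure on $\mathbb S_N$.

Fix $\beta>0$, a point $x_0\in\mathbb S_N$ and a Brownian motion $B$ independent of $(J,x_0)$. We consider the spherical and the soft Langevin diffusions,
$$dx_t=\beta\,\mathsf P_{x_t}\nabla H(x_t)\,dt-\tfrac{N-1}{2N}x_t\,dt+\mathsf P_{x_t}dB_t, \tag{1.3}$$
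$$dx_t=\beta\,\nabla H(x_t)\,dt-f'(|x_t|^2)x_t\,dt+dB_t. \tag{1.4}$$
Here $\mathsf P_x$ is the projection onto $x^\perp$, and $f'$ is locally Lipschitz on $[0,r_\star^2)$ with $(r_\star^2-r)f'(r)\to\infty$ as $r\uparrow r_\star^2$. Apart from the sign of $H$ and the field, this is the setting of Dembo and Subag [DS3]. The observables are
$$C_N(s,t)=x_s\cdot x_t,\qquad \chi_N(s,t)=x_s\cdot B_t,\qquad E_N(s)=N^{-1}H(x_s). \tag{1.5}$$

For $\beta_0=0$ their limit was predicted in [CHS, CK] and established in [BDG, DGM]. For $\beta_0$ in the replica symmetric phase it was predicted in [BBM, BFP]. The strongest rigorous result we know of is [DS3, Theorem 1.8], which builds on [DS1, DS2]. It treats (1.4) with $b_1=0$ in two cases:

- $\beta_0$ is at most the static critical value. The convergence then has an exponential rate.
- The mixture is generic and has strictly one step of replica symmetry breaking (1-RSB) at $\beta_0$. The convergence is then in probability, with no rate.

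An extension to strictly $k$-RSB models is outlined in [DS3, Remark 1.12]. The low temperature argument there combines a pure state decomposition with a Kac–Rice formula over finitely many levels, which is the source of its restrictions. We use neither tool, and remove these restrictions.

We recall the static results that we need. For a probability measure $\zeta$ on $[0,1]$ let
$$D_\zeta(q)=\int_q^1\zeta([0,r])\,dr,\qquad \Gamma_\zeta(q)=\int_0^q\frac{dr}{D_\zeta(r)^2},\qquad \phi_\zeta(q)=\int_0^q(\xi'-\Gamma_\zeta)\,dr . \tag{1.6}$$
For functions $D,h$ put $\mathcal L_q[D,h]=D(0)h'(0)+\int_0^qDh''$. Integration by parts gives
$$\mathcal L_q[D_\zeta,h]=D_\zeta(q)h'(q)+\int\big(h(q)-h(q\wedge r)\big)\zeta(dr). \tag{1.7}$$
By the Parisi formula [T, Ch],
$$F=F(\xi):=\lim_N\frac1N\mathbb E\log\int_{\mathbb S_N}e^{\lambda H}=\min_\zeta\frac12\Big\{\mathcal L_1[D_\zeta,\xi]+\int_0^1\Big(\frac1{D_\zeta(r)}-\frac1{1-r}\Big)dr\Big\}, \tag{1.8}$$
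where $\zeta$ has compact support in $[0,1)$. The minimizer $\zeta_P$ is the *Parisi measure*. It is the only such $\zeta$ that is supported on the maximizers of $\phi_\zeta$ [T, Proposition 2.1]. We write $D_P,\Gamma_P,\phi_P$ for its functions (1.6).

Let $\mathsf{GS}(q)=\lim_N N^{-1}\mathbb E\max_{|x|^2=q}H(x)$. By [CS, Theorem 1] (see also [JT1]) and scaling, for $\lambda>0$,
$$\lambda\,\mathsf{GS}(q)=\min_D\frac12\Big\{\mathcal L_q[D,\xi]+\int_0^q\frac{dr}{D(r)}\Big\}, \tag{1.9}$$
the minimum being over positive, continuous, concave, non-increasing $D$ on $[0,q]$. The minimizer is unique. These references use a deterministic external field, which by rotation invariance is equivalent to ours.

### 1.1. Gibbs initial conditions

**Definition 1.1.** The *limit dynamics* on $[0,T]$ consists of continuous functions $R(s,t)$ for $t\le s$, $C(s,t)=C(t,s)$, $Q(s,q)$ for $q\in\operatorname{supp}\zeta_P$, and $E(s)$. Set $R(s,t)=0$ for $t>s$, and
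$$K(s)=C(s,s),\quad C_o(s)=C(s,0),\quad \chi(s,t)=\int_0^tR(s,u)\,du,\quad \Sigma_s[w]=\beta\int_0^sR(s,u)\nu''(C(s,u))w(u)\,du .$$
We require $|C|,|Q|<r_\star^2$, $K\ge0$ and, for $t\le s$,
$$\partial_sR(s,t)=-\mu(s)R(s,t)+\beta\,\Sigma_s[R(\cdot,t)],\qquad R(t,t)=1, \tag{1.10}$$
$$\partial_sC(s,t)=-\mu(s)C(s,t)+\beta\,\mathsf A_C(s,t), \tag{1.11}$$
$$K'(s)=1-2\mu(s)K(s)+2\beta\,\mathsf A_C(s,s),\qquad K(0)=1, \tag{1.12}$$
$$\partial_sQ(s,q)=-\mu(s)Q(s,q)+\beta\,\mathsf A_Q(s,q),\qquad Q(0,q)=q, \tag{1.13}$$
$$E(s)=\beta\int_0^sR(s,u)\nu'(C(s,u))\,du+I_E(s). \tag{1.14}$$
Here
$$\begin{aligned}\mathsf A_C(s,t)&=\Sigma_s[C(\cdot,t)]+\beta\int_0^tR(t,u)\nu'(C(s,u))\,du+I_C(s,t),\\ \mathsf A_Q(s,q)&=\Sigma_s[Q(\cdot,q)]+I_Q(s,q),\end{aligned} \tag{1.15}$$
and the initial condition enters through
$$\begin{aligned}I_C(s,t)&=\lambda\Big[\nu'(C_o(s))C_o(t)-\int\nu'(Q(s,r))Q(t,r)\,\zeta_P(dr)\Big],\\ I_Q(s,q)&=\lambda\Big[q\,\nu'(C_o(s))+D_P(q)\nu'(Q(s,q))-\int(q\wedge r)\nu'(Q(s,r))\,\zeta_P(dr)\Big],\\ I_E(s)&=\lambda\Big[\nu(C_o(s))-\int\nu(Q(s,r))\,\zeta_P(dr)\Big].\end{aligned} \tag{1.16}$$
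For (1.4) we take $\mu(s)=f'(K(s))$. For (1.3) we take $\mu(s)=\frac12+\beta\mathsf A_C(s,s)$, which forces $K\equiv1$.

With $\|\cdot\|_T$ the supremum over time arguments in $[0,T]$, let
$$\mathsf{Err}=\|C_N-C\|_T+\|\chi_N-\chi\|_T+\|E_N-E\|_T . \tag{1.17}$$

**Theorem 1.2.** *Fix a mixture (1.1), $\beta,T\in(0,\infty)$, $\beta_0\in[0,\infty)$ and either of the diffusions (1.3), (1.4). The system of Definition 1.1 has a unique solution. Draw $x_0$ from $G_N$, and let $\mathbb P$ be the joint law of $(J,x_0,B)$.*

*(a) For every $\delta>0$,*
$$\limsup_{N\to\infty}\frac1N\log\mathbb P(\mathsf{Err}>\delta)<0. \tag{1.18}$$

*(b) Let $0<q_1<\dots<q_k$ be points of $\operatorname{supp}\zeta_P$. There are measurable $m_j=m_j(x_0,J)$ with $|m_j|^2=q_j$, such that (1.18) also holds for*
$$\mathsf{Err}^\star=\mathsf{Err}+\sum_j\Big(\sup_{s\le T}|x_s\cdot m_j-Q(s,q_j)|+\Big|\frac{H(m_j)}N-\mathsf{GS}(q_j)\Big|\Big)+\sum_{i<j}|m_i\cdot m_j-q_i| . \tag{1.19}$$

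**Remark 1.3.** If $\zeta_P=\delta_0$, then $Q\equiv0$ and we recover the replica symmetric equations of [DS3]. In Section 3 we check that for a 1-RSB measure the system reduces to the 1-RSB equations of [DS3]. That the dynamical equations should inherit the replica structure of the initial state was anticipated in physics; see [Ba, Section IV].

The speed $N$ in (1.18) is optimal. Indeed, $H(x_0)$ stochastically dominates the value of $H$ at a uniform point, which is Gaussian with variance $N\nu(1)$.

**Remark 1.4.** The points $m_j$ play the role of the band centre of [DS3]. We show at the end of Section 5 that, outside an event of exponentially small probability,
$$\Big|\nabla H(m_j)-\Big(\frac1{\lambda D_P(q_j)}+\lambda D_P(q_j)\nu''(q_j)\Big)m_j\Big|\le\delta. \tag{1.20}$$
In the generic, strictly 1-RSB case, [DS3] obtains an exact critical point. We claim only the approximate statement (1.20).

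### 1.2. Ground state initial conditions

Let $D_\infty$ be the minimizer in (1.9) for $\lambda=q=1$. Let $\zeta_\infty$ be the measure on $[0,1)$ with $\zeta_\infty([0,r])=-D_\infty'(r+)$. It is finite (see Section 7), and its support is taken in $[0,1]$.

**Definition 1.5.** The *limit dynamics for $\beta_0=\infty$* is given by (1.10)–(1.15), now for $q\in\operatorname{supp}\zeta_\infty$, with one more unknown,
$$Z'(s)=-\mu(s)Z(s)+\beta\,\Sigma_s[Z]+\beta D_\infty(1)\nu''(C_o(s))Z(s),\qquad Z(0)=D_\infty(1), \tag{1.21}$$
and with (1.16) replaced by
$$\begin{aligned}I_C(s,t)&=\nu''(C_o(s))Z(s)C_o(t)+\nu'(C_o(s))Z(t)+\int\big[\nu'(C_o(s))C_o(t)-\nu'(Q(s,r))Q(t,r)\big]\zeta_\infty(dr),\\ I_Q(s,q)&=q\,\nu''(C_o(s))Z(s)+D_\infty(q)\nu'(Q(s,q))+\int\big[q\,\nu'(C_o(s))-(q\wedge r)\nu'(Q(s,r))\big]\zeta_\infty(dr),\\ I_E(s)&=\nu'(C_o(s))Z(s)+\int\big[\nu(C_o(s))-\nu(Q(s,r))\big]\zeta_\infty(dr).\end{aligned} \tag{1.22}$$

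We write $\mathbb P_B$ and $\mathbb E_B$ for integration over the Brownian motion alone.

**Theorem 1.6.** *Fix $\nu,\beta,T$ and the diffusion as in Theorem 1.2. The system of Definition 1.5 has a unique solution; use it in (1.17). For every $\delta>0$ there are $\eta,c>0$ such that, for large $N$, the following has probability at least $1-e^{-cN}$ over $J$:*
$$\mathbb P_B(\mathsf{Err}>\delta)\le e^{-cN}\quad\text{for every }x_0\in\mathbb S_N\text{ with }H(x_0)\ge\max_{\mathbb S_N}H-\eta N .$$

### 1.3. Stationary dynamics

Let $\beta_0=\beta$, $q_{\rm EA}=\max\operatorname{supp}\zeta_P$, $g(x)=\frac1{2(1-x)}-2\beta^2\nu'(x)$ and $\gamma=g(q_{\rm EA})$. By [DGM, Proposition 1.4], the equation
$$c_\gamma'(\tau)=-\frac12-\int_0^\tau\big[\gamma+2\beta^2\nu'(c_\gamma(v))\big]c_\gamma'(\tau-v)\,dv,\qquad c_\gamma(0)=1, \tag{1.23}$$
has a unique $[0,1]$-valued $C^1$ solution, and this solution decreases to $\sup\{x\in[0,1):g(x)\le\gamma\}$. The next statement extends the stationary limit of [DS3, Corollary 1.18] to all mixtures and temperatures.

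**Corollary 1.7.** *For (1.3) with $\beta_0=\beta$, the limit dynamics is*
$$C(s,t)=c_\gamma(s-t),\quad R(s,t)=-2c_\gamma'(s-t),\quad Q(s,q)=q,\quad E(s)=2\beta\Big(\nu(1)-\int\nu\,d\zeta_P\Big)\qquad(t\le s).$$
*In particular, the correlation relaxes to $q_{\rm EA}$ if and only if $g>g(q_{\rm EA})$ on $(q_{\rm EA},1)$.*

### 1.4. Organization

Section 2 reduces Theorem 1.2 to two propositions on slightly tilted Gibbs measures. Section 3 treats the stationary and the 1-RSB cases. Section 4 contains the confinement estimates and the integration by parts formulas. The two propositions are proved in Sections 5 and 6, and Theorem 1.6 in Section 7. Appendix A proves an estimate on the free energy of bands.

## 2. Proof of Theorem 1.2: reduction and key steps

Suppose that atypical starting points had probability $e^{-o(N)}$. Then a change of order $o(N)$ in the Hamiltonian would make them likely. It therefore suffices to show that every such change leaves the limit dynamics intact. At no extra cost we may add the standard perturbation that enforces the Ghirlanda–Guerra identities, and these identities close the equations produced by Gaussian integration by parts. The main remaining difficulty is to show that the tilted overlap law is still $\zeta_P$. For a non-generic mixture, differentiating the free energy determines only some of its moments.

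Throughout, $M<\infty$ and $c>0$ denote constants that do not depend on $N$.

### 2.1. Regularized dynamics

Fix $\hat r\in(r_\star,\bar r)$ and put $\|J\|_*=N^{-1/2}\sum_pb_p\hat r^p\|J^{(p)}\|_{\rm inj}$, where $\|\cdot\|_{\rm inj}$ is the injective norm. The Sudakov–Fernique inequality gives $\mathbb E\|J^{(p)}\|_{\rm inj}\le p\sqrt N$, and Cauchy–Schwarz gives $\|J\|_*\le MN^{-1/2}\|J\|_{\ell^2}$. By Gaussian concentration we may thus fix $\kappa\ge2\sqrt T+1$ with $\mathbb P(\|J\|_*>\kappa-1)\le e^{-N}$. Differentiating term by term,
$$\sup_{|x|\le r_\star}\big\{N^{-1}|H(x)|+|\nabla H(x)|+\|\nabla^2H(x)\|_{\rm op}\big\}\le M\|J\|_* . \tag{2.1}$$

For (1.4), choose $r_0\in(1,r_\star)$ such that $1+2\beta\,x\cdot\nabla H(x)\le2|x|^2f'(|x|^2)$ whenever $r_0\le|x|<r_\star$ and $\|J\|_*\le\kappa$. For (1.3) any $r_0\in(1,r_\star)$ will do. Fix $r_0<r_1<r_2<r_3<r_\star$, and a smooth $\omega$ that equals $1$ on $[0,r_2^2]$ and vanishes on $[r_3^2,\infty)$.

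For (1.3) let $\mu_N(x)=\frac12+\beta\,x\cdot\nabla H(x)$. For (1.4) let $\mu_N(x)=f_N'(|x|^2)$, where $f_N'$ is smooth, within $1/N$ of $f'$ on $[0,r_3^2]$, and Lipschitz there uniformly in $N$. Define
$$y_t=x_0+\int_0^t\mathsf b(y_u)\,du+B_t,\qquad \mathsf b(x)=\omega(|x|^2)\big[\beta\nabla H(x)-\mu_N(x)x\big]. \tag{2.2}$$
With $\vartheta(t)=(1-t_+)_+$ and $\|y\|_T=\sup_{t\le T}|y_t|$, we use the cutoff
$$\Theta=\vartheta(\|J\|_*-\kappa)\;\vartheta(\|B\|_T-\kappa)\;\vartheta\Big(\frac{\|y\|_T-r_1}{r_2-r_1}\Big). \tag{2.3}$$

**Lemma 2.1.** *(a) Let $y,y'$ correspond to $(x_0,J,B)$ and $(x_0',J',B')$, with $\|J\|_*,\|J'\|_*\le\kappa+1$. Then*
$$\|y-y'\|_T\le M\big(|x_0-x_0'|+\|J-J'\|_*+\|B-B'\|_T\big).$$
*(b) For $\delta>0$ and large $N$, we have $\mathbb P_B(\Theta<1\text{ or }\|x-y\|_T>\delta)\le e^{-cN}$, uniformly in $x_0\in\mathbb S_N$ and $\|J\|_*\le\kappa$.*

Call a function of $(\sigma^1,\dots,\sigma^n,J,B)$ *stable* if it is bounded and Lipschitz, uniformly in $N$, for the norms $|\cdot|$, $\|\cdot\|_*$ and $\|\cdot\|_T$. A stable function is $MN^{-1/2}$-Lipschitz in $J$ for the $\ell^2$ norm. Take $x_0=\sigma^1$. By Lemma 2.1(a), $\Theta$ is then stable, and so is $\Theta X$ whenever $X$ is uniformly bounded and Lipschitz on $\{\Theta>0\}$.

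### 2.2. Tilted Gibbs measures

**Definition 2.2.** A *tilt* consists of stable functions $U=U_N(\sigma,J)\in[0,1]$ and numbers $0\le\epsilon_N\to0$. For $w\in[1,2]^{\mathbb N}$ let $H^w$ be an independent Hamiltonian of the form (1.2), with coefficients $2^{-p}w_p$. The tilted measure is
$$G_N'(d\sigma)\propto\exp\big\{\lambda H(\sigma)+\epsilon_NN\,U(\sigma,J)+N^{-1/6}H^w(\sigma)\big\}\,d\sigma . \tag{2.4}$$
Let $\sigma^1,\sigma^2,\dots$ be independent samples from $G_N'$, and put $\rho_{ij}=\sigma^i\cdot\sigma^j$. We write $\mathbb P'$ and $\mathbb E'$ for the joint law of the disorder, these samples and an independent $B$.

Let $Y_N=\sup_{\mathbb S_N}(N^{-1}|H^w|+|\nabla H^w|)$. As in (2.1), $\mathbb EY_N\le M$ uniformly in $w$. Moreover,
$$\big|\log(dG_N'/dG_N)\big|\le2N\big(\epsilon_N+N^{-1/6}Y_N\big). \tag{2.5}$$

The next lemma is the perturbation argument of [P2, Section 3.2]. What matters for us is that the test function may depend on $J$ and $B$.

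**Lemma 2.3.** *For any tilt one can choose $w=w(N)$ such that, for all $p\ge1$, $1\le i\le n$ and uniformly bounded measurable $\Psi(\sigma^1,\dots,\sigma^n,J,B)$,*
$$n\,\mathbb E'[\Psi\rho_{i,n+1}^p]=\mathbb E'[\Psi]\,\mathbb E'[\rho_{12}^p]+\sum_{\ell\le n,\ \ell\ne i}\mathbb E'[\Psi\rho_{i\ell}^p]+o(1). \tag{2.6}$$

We always make this choice of $w$. Let $\bar\sigma=n^{-1}\sum_{i\le n}\sigma^i$ and
$$\mathcal E_n(q)=\{|\rho_{ij}-q|<1/n\text{ for all }i<j\le n\}.$$

**Proposition 2.4.** *For any tilt, the law of $\rho_{12}$ under $\mathbb P'$ converges to $\zeta_P$, and every limit in law of $(\rho_{ij})$ is ultrametric. For $q\in\operatorname{supp}\zeta_P$,*
$$D_P(q)\xi'(q)=q+\int(q\wedge r-qr)\,\xi'(r)\,\zeta_P(dr). \tag{2.7}$$
*If in addition $q>0$, then $\lambda\,\mathsf{GS}(q)=\mathcal L_q[D_P,\xi]$, and the following hold for every $\eta>0$.*

*(a) For each $n$ there is $L$ such that, for large $N$, with probability at least $1-\eta$ some $A\subset\{2,\dots,L\}$ of size $n$ has $|\rho_{ij}-q|<1/n$ for all distinct $i,j\in A\cup\{1\}$.*

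*(b) For each large enough $n$, $\mathbb P'\big(\mathcal E_n(q),\ |N^{-1}H(\bar\sigma)-\mathsf{GS}(q)|>\eta\big)\to0$.*

We make no claim about the overlap law of $G_N$ itself. For even Ising models that question was recently settled in [AL], by methods we do not use.

**Proposition 2.5.** *The system of Definition 1.1 has a unique solution. Extend $Q$ continuously to $[0,T]\times[-1,1]$. Take any tilt, start $y$ at $\sigma^1$, and evaluate (1.5) along $y$. Then, in $\mathbb P'$-probability,*
$$\mathsf{Err}+\sup_{s\le T}|y_s\cdot\sigma^2-Q(s,\rho_{12})|\longrightarrow0 .$$

### 2.3. Proof of Theorem 1.2

Part (a) is the case $k=0$ of part (b). For $m=(m_1,\dots,m_k)$ with $|m_j|^2=q_j$, let
$$W(x_0,m,J,B)=\Theta\cdot(1\wedge\mathsf{Err}^\star),$$
with $\mathsf{Err}^\star$ evaluated along $y$. This function is continuous in $m$, and stable uniformly in $m$. Hence $U(x_0,J)=\min_m\mathbb E_BW$ is stable. Let $m(x_0,J)$ be a measurable minimizer.

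*Step 1: under any tilt, $\mathbb E'U(\sigma^1,J)\to0$.* Fix $\eta>0$, then a large $n$, then a large $L$. By Proposition 2.4(a), with probability at least $1-k\eta$ there are sets $A_1,\dots,A_k$ as described there, for $q_1,\dots,q_k$. Let $m_j$ be the average of the replicas in $A_j$, rescaled so that $|m_j|^2=q_j$. The rescaling moves it by $O(1/n)$, and $m_j$ does not depend on $B$.

Apply Propositions 2.4(b) and 2.5 to the finitely many subsets and elements of $\{2,\dots,L\}$. They show that all terms of (1.19), except possibly the last sum, are at most $M\eta$ outside an event of vanishing probability. For $\ell\in A_i$, $\ell'\in A_j$ and $i<j$, ultrametricity gives $\rho_{\ell\ell'}=\rho_{1\ell}+o(1)$ in probability, so the last sum is small as well. Thus $\limsup_N\mathbb E'U\le M\eta$, and $\eta$ is arbitrary.

*Step 2: $\mathbb E\,G_N(U>\delta)$ decays exponentially.* If not, it is at least $e^{-\eta_NN}$ along a subsequence, for some $N^{-1/3}\le\eta_N\to0$. Tilt by this $U$, with $\epsilon_N=\eta_N^{1/4}$, and set
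$$X=\frac1N\log\int e^{\epsilon_NNU}dG_N .$$
With probability at least $\frac12e^{-\eta_NN}$ we have $G_N(U>\delta)\ge\frac12e^{-\eta_NN}$, and then $X\ge\epsilon_N\delta-2\eta_N$. Since $X$ is $MN^{-1/2}$-Lipschitz in $J$, Gaussian concentration forces $\mathbb EX\ge\epsilon_N\delta-M\sqrt{\eta_N}$. By Jensen's inequality,
$$\epsilon_N\int U\,dG_N'\ \ge\ -\frac1N\log\int e^{-\epsilon_NNU}dG_N'\ \ge\ X-2N^{-1/6}Y_N .$$
Taking expectations gives $\mathbb E'U\ge\delta-M\eta_N^{1/4}$, contradicting Step 1.

*Step 3: conclusion.* Suppose $U(x_0,J)\le\delta$ and $\|J\|_*\le\kappa$. As a function of $B$, the variable $W(x_0,m(x_0,J),J,B)$ has mean at most $\delta$, and is $MN^{-1/2}$-Lipschitz for the Cameron–Martin norm. It therefore exceeds $2\delta$ with exponentially small probability. Lemma 2.1(b) and (2.1) allow us to drop $\Theta$ and to replace $y$ by $x$. As $\delta$ is arbitrary, the theorem follows. ∎

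## 3. Stationarity and the 1-RSB case

**Proof of Corollary 1.7.** By uniqueness it suffices to check the equations. At $q=q_{\rm EA}$, identity (2.7) gives $\gamma=\frac12-2\beta^2\int r\nu'(r)\,\zeta_P(dr)$.

Insert the proposed solution in (1.15) with $s=t+\tau$. The two integrands over $u\in[0,t]$ add up to a total derivative. Integrating by parts over $u\in[t,s]$, we get
$$\beta\mathsf A_C(s,t)=2\beta^2\nu'(1)c_\gamma(\tau)+\gamma-\frac12-2\beta^2\int_0^\tau\nu'(c_\gamma(v))c_\gamma'(\tau-v)\,dv .$$
Hence $\mu=\gamma+2\beta^2\nu'(1)$ and (1.12) holds. Equation (1.11) becomes (1.23), and (1.10) is its derivative. By (2.7),
$$\beta\mathsf A_Q(s,q)=2\beta^2q\,\nu'(1)+\frac12\Big[D_P(q)\xi'(q)-\int(q\wedge r)\xi'(r)\,\zeta_P(dr)\Big]=\mu q,$$
which is (1.13). Finally, (1.14) gives the stated energy. ∎

**The 1-RSB case.** Let $b_1=0$ and $\zeta_P=\theta\delta_0+(1-\theta)\delta_q$, with $\theta,q\in(0,1)$. Then $Q(s,0)\equiv0$. Write $q(s)=Q(s,q)$. Since $\xi'(q)=\Gamma_P(q)=q/(D_P(0)D_P(q))$, the function $w(s)=q(s)/q-C_o(s)$ satisfies
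$$w'(s)=-\mu(s)w(s)+\beta\,\Sigma_s[w]+\frac{\beta\,\nu'(q(s))}{\lambda\,\nu'(q)},\qquad w(0)=0 .$$
By (1.10) and Duhamel's formula,
$$\lambda w=\beta L,\qquad L(s)=\frac1{\nu'(q)}\int_0^sR(s,u)\nu'(q(u))\,du,$$
and $L$ is the auxiliary function of [DS3]. Substituting $\beta L=\lambda w$ in [DS3, Definition 1.1], together with
$$\mathsf v(x,y)=\lambda\big[\nu(y)-(1-\theta)\nu(x)+(x/q-y)\nu'(x)\big],$$
gives exactly (1.14)–(1.16). This $\mathsf v$ is the one prescribed there, because
$$\mathsf v(q,q)=\mathsf{GS}(q),\qquad \mathsf v_y(q,q)=0,\qquad \mathsf v_x(q,q)=\frac1{\lambda(1-q)}+\lambda(1-q)\nu''(q),$$
and $\mathsf v(q,1)-\mathsf v(q,q)=\lambda[\nu(1)-\nu(q)-(1-q)\nu'(q)]$.

## 4. Confinement and integration by parts

**Proof of Lemma 2.1.** By (2.1), on $\{\|J\|_*\le\kappa+1\}$ the drift $\mathsf b$ is bounded and Lipschitz in $(x,J)$, uniformly in $N$. Part (a) follows from Gronwall's inequality.

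For (b), note first that $\mathbb P(\|B\|_T>\kappa)\le e^{-cN}$. For (1.4), Itô's formula gives
$$d|x_t|^2=\big[1+2\beta\,x_t\cdot\nabla H(x_t)-2|x_t|^2f'(|x_t|^2)\big]dt+\tfrac2N\langle x_t,dB_t\rangle .$$
The growth of $f'$ makes the drift of $-\log(r_\star^2-|x_t|^2)$ bounded above, so the solution is global. The drift of $|x_t|^2$ is non-positive when $|x_t|\ge r_0$, and its martingale part has quadratic variation at most $M/N$ on $[0,T]$. So $\|x\|_T\le(r_0+r_1)/2$ except with exponentially small probability. On that event $\|x-y\|_T\le M/N$, by Gronwall's inequality.

For (1.3), the path $x$ solves (2.2) with $B_t$ replaced by
$$B_t+\frac1{2N}\int_0^tx_u\,du-S_t,\qquad S_t=\frac1N\int_0^tx_u\langle x_u,dB_u\rangle .$$
The quadratic variation matrix of $S$ has trace $t$. Hence $(1+\langle S_t,S_t\rangle)^{1/2}$ has drift at most $1/2$, and a martingale part of quadratic variation at most $t$. It follows that $\mathbb P_B(\|S\|_T>\delta)\le e^{-cN}$ for each $\delta>0$, and (a) completes the proof. (A pathwise comparison of the spherical and soft diffusions appears in [Se].) ∎

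**Proof of Lemma 2.3.** Let $g_p=N^{-1/6}\partial_{w_p}H^w$. Since $\Psi$ and $U$ do not depend on $H^w$, Gaussian integration by parts gives
$$\mathbb E'[\Psi g_p(\sigma^i)]=w_p4^{-p}N^{2/3}\,\mathbb E'\Big[\Psi\Big(\sum_{\ell\le n}\rho_{i\ell}^p-n\rho_{i,n+1}^p\Big)\Big].$$
Thus (2.6) follows once $\Delta_p:=\mathbb E'|g_p(\sigma^1)-\mathbb E'g_p(\sigma^1)|=o(N^{2/3})$.

Let $\varphi$ be the log-partition function of (2.4), as a function of $w_p\in[0,3]$, and let $\bar\varphi=\mathbb E\varphi$. Both are convex. The last display gives $0\le\bar\varphi'\le MN^{2/3}$, and Gaussian concentration gives $\mathbb E|\varphi-\bar\varphi|\le M\sqrt N$. By convexity, for $0<\eta<1$,
$$\Delta_p\le\sqrt{\bar\varphi''(w_p)}+\mathbb E|\varphi'(w_p)-\bar\varphi'(w_p)|\le\sqrt{\bar\varphi''(w_p)}+\bar\varphi'(w_p+\eta)-\bar\varphi'(w_p-\eta)+M\sqrt N/\eta .$$
With $\eta=N^{-1/12}$ we get $\int_1^2\Delta_p\,dw_p\le MN^{7/12}$, uniformly in $p$ and in the other coordinates of $w$. So some $w$ has $\sum_p2^{-p}\Delta_p\le MN^{7/12}$. ∎

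Index the couplings by $a$ and write $H=\sum_aJ_ah_a$, so that $\sum_ah_a(x)h_a(x')=N\nu(x\cdot x')$. Sums over $a$ are taken degree by degree. Put $k_\ell(x)=N\nu(x\cdot\sigma^\ell)$.

**Lemma 4.1.** *Let $\Psi$ be a stable function of $(\sigma^1,\dots,\sigma^n,J,B)$. Let $z,v$ be $\mathbb R^N$-valued functions of the same variables, smooth in each coupling, with $|z|\le r_2$ and $|v|\le M$ on $\{\Psi\ne0\}$. Let $V[h]$ be either $N^{-1}h(z)$ or $\nabla h(z)\cdot v$. If $\operatorname{div}V:=\sum_a\partial_{J_a}V[h_a]$ converges boundedly on $\{\Psi\ne0\}$, then for any tilt*
$$\mathbb E'\big[\Psi\,V[H]\big]=\mathbb E'\Big[\Psi\Big(\operatorname{div}V+\lambda\sum_{\ell\le n}V[k_\ell]-n\lambda V[k_{n+1}]\Big)\Big]+o(1). \tag{4.1}$$

**Proof.** Integrate by parts in $\mathbb E'[J_a\Psi V[h_a]]$. The logarithmic derivative in $J_a$ of the density of $(G_N')^{\otimes n}$ is
$$\sum_{\ell\le n}W_a(\sigma^\ell)-n\int W_a\,dG_N',\qquad W_a=\lambda h_a+\epsilon_NN\,\partial_{J_a}U .$$
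Sum over the couplings of degree at most $p$ and let $p\to\infty$. The derivative of $V[h_a]$ and the terms $\lambda h_a$ produce the right side of (4.1). Each of $\sum_aV[h_a]^2$, $\sum_a(\partial_{J_a}\Psi)^2$ and $\sum_a(\partial_{J_a}U)^2$ is at most $M/N$. By Cauchy–Schwarz, the remaining terms are $O(N^{-1}+\epsilon_N)$. ∎

## 5. Overlaps under a tilt: proof of Proposition 2.4

Pass to a subsequence along which $(\rho_{ij})$ converges in law, and keep the same notation for the limit. Let $\zeta$ be the law of $\rho_{12}$. The limit array is non-negative definite and invariant under permutations of the replicas. By (2.6) it satisfies the Ghirlanda–Guerra identities: given $(\rho_{j\ell})_{j,\ell\le n}$, the law of $\rho_{i,n+1}$ is
$$\frac1n\zeta+\frac1n\sum_{\ell\le n,\ \ell\ne i}\delta_{\rho_{i\ell}}. \tag{5.1}$$
For such arrays, Panchenko's ultrametricity theorem [P1] and Talagrand's positivity principle (see [P2, Chapter 2]) state that $\rho_{12}\ge\rho_{13}\wedge\rho_{23}$ and $\rho_{12}\ge0$ almost surely. Write $S=\operatorname{supp}\zeta$, $D=D_\zeta$ and $\Gamma=\Gamma_\zeta$.

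For bounded measurable $h$ and $q=\rho_{12}$, ultrametricity gives
$$h(\rho_{13})\rho_{23}=h(\rho_{13})(\rho_{13}\wedge q)+h(q)(\rho_{23}-q)_+ .$$
Let $\mathcal F$ be any $\sigma$-field for which $\rho_{12}$ is measurable, and given which both $\rho_{13}$ and $\rho_{23}$ have law $\frac12(\zeta+\delta_q)$. Since $D(q)=1-q-\int(r-q)_+\zeta(dr)$, we obtain
$$h(q)-2\,\mathbb E[h(\rho_{13})\rho_{23}\mid\mathcal F]=D(q)h(q)-\int(q\wedge r)h(r)\,\zeta(dr). \tag{5.2}$$

We also need a version of Subag's uniform concentration of band free energies [Su], proved in Appendix A. Let
$$\xi_q(r)=\xi(q+(1-q)r)-\xi(q)-(1-q)\xi'(q)r,\qquad \mathsf T(q)=\tfrac12\log(1-q)+F(\xi_q).$$

**Lemma 5.1.** *Fix $\lambda,\eta>0$ and $q\in(0,1)$. For each large enough $n$ there are numbers $\Lambda_N$, with $\limsup_N\Lambda_N\le\mathsf T(q)+\eta$, such that the following hold outside an event of exponentially small probability.*

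*(a) For all $e\in\mathbb R$,*
$$G_N^{\otimes n}\big(\mathcal E_n(q),\ \lambda H(\bar\sigma)\le Ne\big)\le\exp\{nN(e+\Lambda_N-F+\eta)\}.$$

*(b) For all $m$ with $|m|^2=q$,*
$$G_N(|\sigma\cdot m-q|\le\eta)\ge\exp\{\lambda H(m)+N(\Lambda_N-F-\eta)\}.$$

By (2.5), part (a) implies that for any tilt
$$\mathbb P'\big(\mathcal E_n(q),\ \lambda N^{-1}H(\bar\sigma)\le F-\Lambda_N-2\eta\big)\to0. \tag{5.3}$$

### Step 1: $\zeta$ satisfies the stationarity equation

As a vector field in $\sigma^1$, the vector $v=\sigma^2-\rho_{12}\sigma^1$ is tangent to the sphere, with divergence $-(N-1)\rho_{12}$. Let $\psi$ be smooth, and apply the divergence theorem to $\psi(\rho_{12})v$ times the density (2.4). The last two terms in the exponent of (2.4) contribute $O(\epsilon_N+N^{-1/6})$, so
$$\mathbb E'\big[\psi(\rho_{12})\big(\lambda\nabla H(\sigma^1)\cdot v-\rho_{12}\big)\big]\to0 .$$
By Lemma 4.1 with $n=2$, the limit array satisfies
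$$\mathbb E\Big[\psi(\rho_{12})\Big(\xi'(\rho_{12})(1-\rho_{12}^2)-2\xi'(\rho_{13})(\rho_{23}-\rho_{12}\rho_{13})-\rho_{12}\Big)\Big]=0 .$$
Using (5.1), (5.2) and continuity, we find that
$$D(q)\xi'(q)=\mathcal V(q):=q+\int(q\wedge r-qr)\xi'(r)\,\zeta(dr)\qquad\text{for all }q\in S. \tag{5.4}$$

At $q=1$ this would read $0=1$, so $1\notin S$. As distributions on $(0,1)$ we have $\mathcal V''=-\xi'\zeta$ and $D''=-\zeta$. By (5.4), the function $\mathcal V'D-\mathcal VD'$ is then constant, and letting $q\uparrow1$ shows that the constant is $1$. Since $\mathcal V(0)=0$, we get $\mathcal V=D\Gamma$. Thus
$$\xi'=\Gamma\quad\text{on }S. \tag{5.5}$$
If $\lambda=0$ this gives $\zeta=\delta_0=\zeta_P$, and we are done. Assume from now on that $\lambda>0$.

We record a consequence of (5.5). Let $\dot\xi(r)=r\xi'(r)$ and $q\in S$. In the integral in (1.7) we may replace $\dot\xi$ by $r\Gamma$. That integral becomes
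$$-\int_0^qD'\,(r\Gamma)'\,dr=\int_0^q\big(r/D-D\Gamma\big)'\,dr=q/D(q)-D(q)\xi'(q).$$
Hence
$$\mathcal L_q[D,\dot\xi]=q\big(1/D(q)+D(q)\xi''(q)\big). \tag{5.6}$$
Since $\phi_P'=0$ on $\operatorname{supp}\zeta_P\setminus\{0\}$, the same computation gives (5.6) for $D_P$, at any $q<1$ with $\phi_P'(q)=0$.

### Step 2: many replicas at a common overlap

Let $q\in S$ and $I=(q-\tau,q+\tau)$, with $q+\tau<1$. Starting from $\{1\}$, scan the replicas in order, and select each one whose overlaps with all those already selected lie in $I$.

Suppose that $i_1=1,\dots,i_n$ have been selected among the first $k$. By ultrametricity, replica $k+1$ is selected if $\rho_{1,k+1}>q-\tau$ and $\rho_{i_j,k+1}<q+\tau$ for all $j$. Let $k_0$ be the number of $\ell\le k$ with $\rho_{1\ell}>q-\tau$, and $k_j$ the number with $\rho_{i_j\ell}\ge q+\tau$. Ultrametricity gives $k_1+\dots+k_n\le k_0$. By (5.1), the conditional probability of selecting $k+1$ is at least
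$$\frac1k\Big[\zeta((q-\tau,1])+k_0-1-\sum_{j\le n}\big(\zeta([q+\tau,1])+k_j-1\big)\Big]\ \ge\ \frac{\zeta(I)}k .$$
The sum over $k$ diverges. So the number of selected replicas tends to infinity in probability, at a rate that depends only on $\zeta(I)>0$. By exchangeability, for each $n$ there is a positive probability that all overlaps among the first $n$ replicas lie in $I$.

### Step 3: energy identities

By Lemma 4.1 and (1.7), $\mathbb E'[\lambda N^{-1}H(\sigma^1)]\to\mathcal L_1[D,\xi]$. Apply Jensen's inequality to $\int e^{(t-1)\lambda H}dG_N'$, and then (2.5) and (1.8). For $t>0$ this gives
$$(t-1)\mathcal L_1[D,\xi]\le F(t^2\xi)-F(\xi)\le\tfrac12(t^2-1)\mathcal L_1[D_P,\xi].$$
Letting $t\to1$ from both sides,
$$\mathcal L_1[D,\xi]=\mathcal L_1[D_P,\xi]. \tag{5.7}$$

Now fix $q\in S\setminus\{0\}$, a large $n$, and $\tau=n^{-2}$. Let $\Psi=\prod_{i<j\le n}(\tau-|\rho_{ij}-q|)_+$. Its limiting mean is positive, by Step 2. For $t$ near $1$ and $h=\xi(t\,\cdot)$, we claim that
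$$\lim_N\frac{\mathbb E'[\Psi\,\lambda N^{-1}H(t\bar\sigma)]}{\mathbb E'[\Psi]}=\mathcal L_q[D,h]+O(1/n). \tag{5.8}$$

Indeed, Lemma 4.1 replaces $\lambda N^{-1}H(t\bar\sigma)$ by $\sum_{i\le n}h(\bar\sigma\cdot\sigma^i)-nh(\bar\sigma\cdot\sigma^{n+1})$. On $\{\Psi>0\}$ the first sum is $nh(q)+(1-q)h'(q)+O(1/n)$. For the limit array, ultrametricity leaves two possibilities for the overlaps $\rho_{i,n+1}$, $i\le n$. Either they are all equal and at most $q-\tau$, or they all exceed $q-\tau$ and at most one of them reaches $q+\tau$. In both cases
$$nh(\bar\sigma\cdot\sigma^{n+1})=\sum_{i\le n}\tilde h(\rho_{i,n+1})+O(1/n),\qquad \tilde h(r)=h(r\wedge q)+h'(q)(r-q)_+ .$$
By (5.1), this sum has conditional mean $\int\tilde h\,d\zeta+(n-1)h(q)+O(1/n)$. Now (1.7) gives (5.8).

On $\{\Psi>0\}$ we have $|\bar\sigma|^2=q+O(1/n)$. So (5.8), (2.1) and concentration of the maximum give, as $n\to\infty$, the first inequality in
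$$\mathcal L_q[D,\xi(t\,\cdot)]\le\lambda\,\mathsf{GS}(t^2q)\le\mathcal Q(t):=\frac12\Big\{\mathcal L_q[D_P,\xi(t^2\,\cdot)]+\int_0^q\frac{dr}{D_P}\Big\}. \tag{5.9}$$
The second inequality is (1.9) for the field $H(t\,\cdot)$.

In the other direction, (5.3) and (5.8) give $\mathcal L_q[D,\xi]\ge F-\mathsf T(q)$. Here we used that $N^{-1}H(\bar\sigma)$ is bounded in $L^2$. Next, test (1.8) for $\xi_q$ with the function $r\mapsto D_P(q+(1-q)r)/(1-q)$. This yields
$$2F(\xi_q)\le\int_q^1\Big(D_P\xi''+\frac1{D_P}-\frac1{1-r}\Big)dr,$$
which says that $\mathsf T(q)\le F-\mathcal Q(1)$. Together with (5.9) at $t=1$, these bounds force
$$\mathcal L_q[D,\xi]=\lambda\,\mathsf{GS}(q)=\mathcal Q(1)=F-\mathsf T(q). \tag{5.10}$$
(For this splitting of the Parisi functional at a multi-samplable overlap, see [Su].)

Put $u=D-D_P$, and let $\mathcal S_P$ be the set of maximizers of $\phi_P$. We claim that every $q\in S$ satisfies:

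- **(A)** $\Gamma(q)=\Gamma_P(q)=\xi'(q)$.
- **(B)** $\mathcal L_q[u,\xi]=0$.
- **(C)** $q\in\mathcal S_P$.
- **(D)** If $q>0$ and $\phi_P''(q)=0$, then $u(q)=0$.

For $q>0$, (5.10) shows that $D_P$ is the minimizer in (1.9). The variations $D_P+\varepsilon$ and $(1+\varepsilon)D_P$ give
$$\xi'(q)=\Gamma_P(q),\qquad \mathcal L_q[D_P,\xi]=\int_0^q\frac{dr}{D_P}=\mathcal Q(1).$$
This proves (A) and (B), and shows that $\mathcal L_q[D_P,\phi_P]=0$. If $q=0\in S$, then $\xi'(0)=0$ by (5.5), and these three facts are trivial.

For (C), let $q_0=\min\operatorname{supp}\zeta_P$. The case $q=q_0$ is clear. If $q>q_0$, then (1.7) turns $\mathcal L_q[D_P,\phi_P]=0$ into $\zeta_P([0,q])\,(\phi_P(q)-\max\phi_P)=0$, and the first factor is positive. If $q<q_0$, then $\phi_P'$ is convex on $[0,q_0]$ and vanishes at $q$ and at $q_0$. Hence $\phi_P(q)\ge\phi_P(q_0)$.

For (D), the two ends of (5.9) agree at $t=1$, so their derivatives agree there. That is, $\mathcal L_q[D,\dot\xi]=\mathcal L_q[D_P,\dot\xi]$. By (5.6),
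$$u(q)\big[\xi''(q)D(q)D_P(q)-1\big]=0.$$
When $\xi''(q)=D_P(q)^{-2}$, this reads $u(q)^2=0$.

### Step 4: $\zeta=\zeta_P$

We show that $u\equiv0$. Recall that $\xi'(0)\ge0$ and that $\xi''>0$ on $(0,1]$. By (1.7), (A) and (C), we have $\mathcal L_q[u,\phi_P]=0$ for $q\in S$. Subtracting this from (B) gives
$$\int_0^q\frac{u}{D_P^2}\,dr=0\qquad(q\in S). \tag{5.11}$$

On $[\max S,1]$ we have $D(r)=1-r$, so $u\ge0$. By (5.7) and (B), $u\xi''$ integrates to zero over this interval, so $u$ vanishes on it. Let $b$ be the smallest point of $S\cup\{0\}$ such that $u\equiv0$ on $[b,1]$. Suppose that $b>0$. In each of three cases we contradict the minimality of $b$.

*Case 1: $S\cap[0,b)$ is empty.* Then $D$ is constant on $[0,b]$. So $u$ is non-decreasing there, and hence non-positive. By (B), $u\equiv0$ on $[0,b]$.

*Case 2: $S\cap[0,b)$ has a largest element $a$.* On $[a,b]$ the function $D$ is affine, so $u$ is convex. As $u(b)=0$, there is $r_*\in[a,b]$ with $u>0$ on $[a,r_*)$ and $u\le0$ on $[r_*,b]$. By (A), the function
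$$\frac1{D_P^2}-\frac1{D^2}=\frac{u(2D-u)}{D^2D_P^2}$$
has zero integral over $[a,b]$. Using (5.11) and the monotonicity of $1/D$,
$$\int_a^b\frac{u^2}{D^2D_P^2}=2\int_a^b\frac u{DD_P^2}=2\int_a^b\frac u{D_P^2}\Big(\frac1D-\frac1{D(r_*)}\Big)\le0 .$$
So $u\equiv0$ on $[a,b]$.

*Case 3: $S$ accumulates at $b$ from the left.* We first show that $\phi_P$ is constant on a left neighbourhood of $b$, by a sign argument in the spirit of [JT2]. The function $\mathsf k=(\xi'')^{-1/2}$ is analytic at $b$, so it is convex or concave on some interval $(b-\varepsilon,b)$. Also, $\phi_P''$ has the sign of $D_P-\mathsf k$.

If the claim fails, then by (C) infinitely many components of the complement of $\mathcal S_P$ lie in $(b-\varepsilon,b)$. On each of them $D_P$ is affine, and $\phi_P''$ takes negative, positive and negative values, in this order. If $\mathsf k$ is concave this is impossible, because $D_P-\mathsf k$ is convex on the component. If $\mathsf k$ is convex, two components produce the sign pattern $+,-,+$ for the concave function $D_P-\mathsf k$, which is also impossible.

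By (D), $u$ therefore vanishes at all points of $S$ in a left neighbourhood of $b$. On a gap of $S$ between two such points, $u$ is convex, hence non-positive, hence zero by (B). So $u\equiv0$ on $[b',1]$ for some $b'\in S$ with $b'<b$.

Thus $\zeta=\zeta_P$ for every subsequential limit. Now (2.7) is (5.4), and the formula for $\mathsf{GS}(q)$ is (5.10). Part (a) follows from Step 2, since it concerns an open set of arrays. In part (b), the lower bound follows from (5.3) and (5.10), and the upper bound from $|\bar\sigma|^2=q+O(1/n)$. This proves Proposition 2.4. ∎

**Corollary 5.2.** *Let $q\in\operatorname{supp}\zeta_P\setminus\{0\}$ and $\eta>0$. Outside an event of exponentially small probability, every $m$ with $|m|^2=q$ and $\lambda N^{-1}H(m)\ge\lambda\,\mathsf{GS}(q)-\eta$ satisfies*
$$G_N(|\sigma\cdot m-q|\le\eta)\ge e^{-5\eta N}.$$

**Proof.** Take the tilt $U=0$ and a large $n$. By Proposition 2.4(a) and exchangeability, $\liminf_N\mathbb P'(\mathcal E_n(q))>0$. Then (5.3) and Proposition 2.4(b) give $F-\Lambda_N\le\lambda\,\mathsf{GS}(q)+3\eta$ for large $N$. Now apply Lemma 5.1(b). ∎

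**Proof of (1.20).** Let $q=q_j$, $m=m_j$, and let $\varepsilon>0$ be small. Up to an exponentially small probability, we have $\|J\|_*\le\kappa$ and
$$\lambda N^{-1}H(m)\ge\mathcal Q(1)-\varepsilon^2,\qquad \lambda N^{-1}\max_{|x|^2=t^2q}H(x)\le\mathcal Q(t)+\varepsilon^2\quad\text{for }t\in\{1,1\pm\varepsilon\}.$$
The Hessian bound (2.1) then shows that the tangential part of $\nabla H(m)$ has norm $O(\varepsilon)$, and that $\lambda\,m\cdot\nabla H(m)=\mathcal Q'(1)+O(\varepsilon)$. Finally, $\mathcal Q'(1)=\mathcal L_q[D_P,\dot\xi]$ is given by (5.6). ∎

## 6. Limiting dynamics: proof of Proposition 2.5

**Uniqueness.** Two solutions on $[0,T]$ take values in a compact set on which $f',\nu,\nu',\nu''$ are Lipschitz. Let $\Delta(s)$ be the largest difference between their components $(R,C,Q)$ at times up to $s$. The integrated forms of (1.10)–(1.13) give $\Delta(s)\le M\int_0^s\Delta$, so $\Delta\equiv0$.

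**Limit points.** Fix a tilt. Let $X(s,u)$ solve $\partial_sX(s,u)=\nabla\mathsf b(y_s)X(s,u)$ with $X(u,u)=I$. Besides (1.5), evaluated along $y$, consider
$$\tilde R_N(s,u)=N^{-1}\operatorname{Tr}X(s,u),\qquad Q_N^\ell(s)=y_s\cdot\sigma^\ell\quad(\ell=2,3),$$
$$A_N(s,t)=\nabla H(y_s)\cdot y_t,\qquad A_N^B(s,t)=\nabla H(y_s)\cdot B_t,\qquad A_N^2(s)=\nabla H(y_s)\cdot\sigma^2 .$$
Set all these functions to zero on $\{\Theta=0\}$. By Lemma 2.1(b), $\mathbb P'(\Theta=1)\to1$.

On $\{\Theta>0\}$ we have $\|X\|_{\rm op}\le M$, and $\tilde R_N$ is $M$-Lipschitz on $\{u\le s\}$. The other functions are bounded by $M$, with modulus of continuity at most $M(\varepsilon+\sup_{|t-t'|\le\varepsilon}|B_t-B_{t'}|)$. Since $\mathbb E|B_t-B_{t'}|^4\le3|t-t'|^2$, Kolmogorov's criterion gives tightness.

Pass to a subsequence along which these functions and the overlaps converge jointly in law. We drop the index $N$ for the limits, which for now are random. Let $\mu(s)$ be $f'(K(s))$ or $\frac12+\beta A(s,s)$, according to the diffusion. Put
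$$\mathcal F_1=\sigma(C,\chi,E,A,A^B),\qquad \mathcal F_2=\mathcal F_1\vee\sigma(Q^2,A^2),$$
and note that $\rho_{12}=Q^2(0)$. To test against $\mathcal F_n$ we use $\Psi=\Theta\psi$, where $\psi$ is a bounded Lipschitz function of finitely many values of the corresponding pre-limit functions. Such $\Psi$ are stable, and depend on $n$ replicas.

By (2.6) and Proposition 2.4, $\rho_{12}$ has law $\zeta_P$ given $\mathcal F_1$, and (5.2) holds with $\mathcal F=\mathcal F_2$ and $\zeta=\zeta_P$.

**The response.** The derivative of $y_s$ in the Cameron–Martin direction $(\cdot\wedge t)e_i$ is $\int_0^{s\wedge t}X(s,u)e_i\,du$. Integrate by parts in $B$ and average over $i$. By stability, the derivative of $\Psi$ contributes $O(1/N)$. Therefore
$$\mathbb E'[\Psi\chi_N(s,t)]=\mathbb E'\Big[\Psi\int_0^{s\wedge t}\tilde R_N(s,u)\,du\Big]+O(1/N).$$
Hence $\chi(s,t)=\int_0^{s\wedge t}R(s,u)\,du$ for the Lipschitz function $R=\mathbb E[\tilde R\mid\mathcal F_2]$. In particular, $R$ is $\mathcal F_1$-measurable.

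**The drift terms.** On $\{\Theta>0\}$,
$$\partial_{J_a}y_s=\beta\int_0^sX(s,u)\,\Pi_u\nabla h_a(y_u)\,du,$$
where $\Pi_u=I$ for (1.4) and $\Pi_u=I-N^{-1}y_uy_u^\top$ for (1.3). Differentiating the covariance of $H$ gives
$$\sum_a\nabla h_a(x)\nabla h_a(x')^\top\simeq\nu'(x\cdot x')I,\qquad \sum_a\big(\nabla^2h_a(x)v\big)\nabla h_a(x')^\top\simeq\nu''(x\cdot x')(v\cdot x')I .$$
Here $\simeq$ means equality up to a matrix of bounded rank and bounded norm. Such matrices, and likewise $\Pi_u-I$, contribute $O(1/N)$ to normalized traces.

Consequently, for $V[h]=\nabla h(y_s)\cdot v$ with $v\in\{y_t,B_t,\sigma^2\}$,
$$\operatorname{div}V=\beta\int_0^s\tilde R_N(s,u)\nu''(C_N(s,u))\,(v\cdot y_u)\,du+\Big[\beta\int_0^t\tilde R_N(t,u)\nu'(C_N(s,u))\,du\Big]+O(1/N),$$
where the bracketed term is present only for $v=y_t$. Also $V[k_\ell]=\nu'(y_s\cdot\sigma^\ell)(v\cdot\sigma^\ell)$. For $V[h]=N^{-1}h(y_s)$ we get in the same way
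$$\operatorname{div}V=\beta\int_0^s\tilde R_N(s,u)\nu'(C_N(s,u))\,du+O(1/N),\qquad V[k_\ell]=\nu(y_s\cdot\sigma^\ell).$$
These computations apply to each degree separately, so the series converge boundedly.

Apply Lemma 4.1, with $n=2$ for $v=\sigma^2$ and with $n=1$ otherwise. Note that $B_t\cdot\sigma^\ell\to0$. The function $\tilde R$ enters linearly, with $\mathcal F_2$-measurable coefficients, so it may be replaced by $R$. We obtain, almost surely,
$$\begin{aligned}A(s,t)&=\Sigma_s[C(\cdot,t)]+\beta\int_0^tR(t,u)\nu'(C(s,u))\,du+\lambda\nu'(C_o(s))C_o(t)-\lambda\,\mathbb E[\nu'(Q^2(s))Q^2(t)\mid\mathcal F_1],\\ A^2(s)&=\Sigma_s[Q^2]+\lambda\nu'(C_o(s))\rho_{12}+\lambda\nu'(Q^2(s))-2\lambda\,\mathbb E[\nu'(Q^3(s))\rho_{23}\mid\mathcal F_2],\\ A^B(s,t)&=\Sigma_s[\chi(\cdot,t)],\\ E(s)&=\beta\int_0^sR(s,u)\nu'(C(s,u))\,du+\lambda\nu(C_o(s))-\lambda\,\mathbb E[\nu(Q^2(s))\mid\mathcal F_1].\end{aligned} \tag{6.1}$$

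**The evolution equations.** Take the inner product of (2.2) with $B_t$. Since $B_s\cdot B_t\to s\wedge t$,
$$\chi(s,t)=s\wedge t+\int_0^s\big[-\mu(u)\chi(u,t)+\beta\,\Sigma_u[\chi(\cdot,t)]\big]du .$$
Differentiating in $t<s$ gives (1.10) in integrated form.

Next, take inner products of (2.2) with $y_t$ and with $\sigma^2$, using that $\chi(t,s)=\chi(t,t)$ for $s\ge t$. Also apply Itô's formula to $|y_s|^2$, whose martingale part has variance $O(1/N)$. For $t\le s$ this yields
$$\begin{aligned}C(s,t)&=K(t)+\int_t^s[-\mu(u)C(u,t)+\beta A(u,t)]\,du,\\ Q^2(s)&=\rho_{12}+\int_0^s[-\mu(u)Q^2(u)+\beta A^2(u)]\,du,\\ K(s)&=1+\int_0^s[1-2\mu(u)K(u)+2\beta A(u,u)]\,du .\end{aligned} \tag{6.2}$$

**The limit is deterministic.** Let $\bar C=\mathbb EC$, $\bar R=\mathbb ER$ and $\bar Q(s,q)=\mathbb E[Q^2(s)\mid\rho_{12}=q]$. Define
$$\Delta(s)=\sup_{t\le u\le s}\mathbb E\Big[|C(u,t)-\bar C(u,t)|+|R(u,t)-\bar R(u,t)|+|Q^2(u)-\bar Q(u,\rho_{12})|\Big].$$
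Let $\bar{\mathsf A}_C,\bar{\mathsf A}_Q,\bar\mu,\bar E$ be computed from $(\bar R,\bar C,\bar Q)$ by the formulas of Definition 1.1.

On the right side of (6.1), replace $C,R,Q^\ell$ by $\bar C,\bar R,\bar Q(\cdot,\rho_{1\ell})$. The pairs $(Q^3,\rho_{13})$ and $(Q^2,\rho_{12})$ have the same law, so for $t\le s$ this costs at most $M\Delta(s)$ in $L^1$. After the replacement, the expectations given $\mathcal F_1$ are integrals against $\zeta_P$. The expectation given $\mathcal F_2$ is evaluated by (5.2), with $h=\nu'(\bar Q(s,\cdot))$. The outcome is exactly (1.16). Hence, for $t\le s$,
$$\mathbb E\Big[|A(s,t)-\bar{\mathsf A}_C(s,t)|+|A^2(s)-\bar{\mathsf A}_Q(s,\rho_{12})|+|\mu(s)-\bar\mu(s)|+|E(s)-\bar E(s)|\Big]\le M\Delta(s).$$

By (1.10) and (6.2), each of $R(s,t)$ and $C(s,t)$ is then within $M\int_0^s\Delta$ of a constant in $L^1$. Likewise, $Q^2(s)$ is within that distance of a function of $\rho_{12}$. Conditional expectation is a contraction in $L^1$, so $\Delta(s)\le M\int_0^s\Delta$. Therefore $\Delta\equiv0$.

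Thus $R,C,E$ are deterministic, $Q^2(s)=\bar Q(s,\rho_{12})$, and (1.10)–(1.14) hold for $\zeta_P$-almost every $q$. For two such values $q,q'$, Gronwall's inequality applied to (1.13) gives $|\bar Q(s,q)-\bar Q(s,q')|\le M|q-q'|$. So $\bar Q$ extends to a continuous solution on all of $\operatorname{supp}\zeta_P$.

The tilt $U=0$ now gives existence. By uniqueness, all subsequential limits under all tilts agree, which gives the stated convergence. ∎

**Remark 6.1.** The proof shows that $|C|,|Q|\le r_1^2$ and $|R|,|\mu|\le M$. These bounds come from Section 2.1. They do not depend on $\beta_0$, and they depend on the mixture only through an upper bound on $\sum_pp\,b_p\hat r^p$.

## 7. Ground states: proof of Theorem 1.6

We realize the near ground states as band centres of a Gibbs measure on a slightly larger sphere. The exponential rate in Theorem 1.2 then gives control of all of them at once.

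**An auxiliary model.** Let $\phi_\infty(q)=\int_0^q\big(\nu'(r)-\int_0^rD_\infty^{-2}\big)dr$ and $d=D_\infty(1)>0$. By [CS, Theorem 2], $\phi_\infty'(1)=0$ and $\phi_\infty\le\phi_\infty(1)$ on $[0,1]$, with equality on $\operatorname{supp}\zeta_\infty$. In particular, $\phi_\infty''(1)\le0$.

The mass $a=\zeta_\infty([0,1))$ is finite. This is clear unless the support accumulates at $1$. In that case so do the zeros of $\phi_\infty''$. At these points, and at $1$, the concave function $D_\infty$ agrees with the smooth function $(\nu'')^{-1/2}$. So its left derivative at $1$ is finite.

For large $\lambda>a$ let $\varrho=1+d/\lambda$. Consider $H^\lambda(x)=H(\sqrt\varrho\,x)$, whose mixture is $\nu_\lambda=\nu(\varrho\,\cdot)$. It satisfies (1.1), with $\bar r/\sqrt\varrho>\hat r$ in place of $\bar r$.

Extend $D_\infty$ to $[1,\varrho]$ by $D_\infty(r)=\lambda(\varrho-r)$, and extend $\phi_\infty$ accordingly. On $(1,\varrho)$ we have $\phi_\infty'''\le\nu'''-2\lambda d^{-3}<0$. Hence $\phi_\infty\le\phi_\infty(1)$ there as well.

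Let $\zeta$ be the image of $\lambda^{-1}\big(\zeta_\infty+(\lambda-a)\delta_1\big)$ under $r\mapsto r/\varrho$. For $\xi=\lambda^2\nu_\lambda$,
$$D_\zeta(q)=\frac{D_\infty(\varrho q)}{\lambda\varrho},\qquad \phi_\zeta(q)=\lambda^2\phi_\infty(\varrho q).$$
So $\zeta$ is supported on the maximizers of $\phi_\zeta$. It is therefore the Parisi measure of $\nu_\lambda$ at $2\beta_0=\lambda$. The largest point of its support is $q_\lambda=1/\varrho$.

**Convergence of the equations.** Let $(R,C,Q,E)$ be the limit dynamics of this model, and put $Z(s)=\lambda\big(C_o(s)-Q(s,q_\lambda)\big)$. Subtract (1.13) at $q_\lambda$ from (1.11) at $t=0$. This gives $Z(0)=d/\varrho$ and
$$Z'=-\mu Z+\beta\,\Sigma_s[Z]+\beta\,\frac d\varrho\,\lambda\big[\nu_\lambda'(C_o)-\nu_\lambda'(C_o-Z/\lambda)\big].$$
By Remark 6.1 and Gronwall's inequality, $Z$ is bounded uniformly in $\lambda$.

In (1.16), separate the atom at $q_\lambda$ and expand $Q(s,q_\lambda)=C_o(s)-Z(s)/\lambda$ to first order. We find that $\big(R,C,Q(\cdot,\cdot/\varrho),E,Z\big)$ satisfies Definition 1.5 up to errors $O(1/\lambda)$. The Gronwall estimate used for uniqueness in Section 6 applies to this system too. It shows that these functions converge as $\lambda\to\infty$, at rate $O(1/\lambda)$, to a solution of Definition 1.5, and that this solution is unique.

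**Uniformity in $x_0$.** Fix $\delta>0$ and a large $\lambda$. Call $\sigma\in\mathbb S_N$ *good* if the diffusion for $H^\lambda$ started at $\sigma$ has $\mathbb P_B(\mathsf{Err}>\delta)\le e^{-c_1N}$, the error being measured from its own limit dynamics. By Theorem 1.2 and Markov's inequality, there is $c_1>0$ such that, with probability at least $1-e^{-c_1N}$, the points that are not good have Gibbs mass at most $e^{-c_1N}$.

Let $x_0\in\mathbb S_N$ satisfy $H(x_0)\ge\max_{\mathbb S_N}H-\eta N$. Then $m=x_0/\sqrt\varrho$ is within $\eta N$ of maximizing $H^\lambda$ on $\{|m|^2=q_\lambda\}$. Take $\eta$ small, and apply Corollary 5.2 together with concentration of the maximum. Outside one event of exponentially small probability, for every such $x_0$ the band $\{|\sigma\cdot m-q_\lambda|\le1/\lambda\}$ has Gibbs mass larger than $e^{-c_1N}$. It then contains a good point $\sigma$, and $|\sigma-x_0|\le M\lambda^{-1/2}$.

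Finally, $H^\lambda$ is the Hamiltonian (1.2) with couplings $J^\lambda=(\varrho^{p/2}J^{(p)})_p$. As in Section 2.1, $\|J^\lambda-J\|_*\le M/\lambda$ with probability at least $1-e^{-N}$. Lemma 2.1 now compares the diffusions for $(x_0,J)$ and $(\sigma,J^\lambda)$, driven by the same $B$. Except with exponentially small $\mathbb P_B$-probability, the first of them has
$$\mathsf{Err}\le M(\delta+\lambda^{-1/2})$$
relative to the solution of Definition 1.5. Here $M$ depends on neither $\delta$ nor $\lambda$, so the theorem follows. ∎

## Appendix A. Free energy of bands: proof of Lemma 5.1

The argument is that of [Su]. Fix a small $\varepsilon>0$, and an $\varepsilon$-net $\mathcal N$ of $\{|m|^2=q\}$ with at most $(3/\varepsilon)^N$ points. In this appendix $M$ does not depend on $n$ or $\varepsilon$. For $|m|^2=q$ let
$$\mathcal B(m)=\mathcal E_n(q)\cap\{|\bar\sigma-m|\le2\varepsilon\},\qquad \Lambda(m)=\frac1{nN}\log\int_{\mathcal B(m)}\exp\Big\{\lambda\sum_{i\le n}\big(H(\sigma^i)-H(\bar\sigma)\big)\Big\}\prod_{i\le n}d\sigma^i .$$
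On $\mathcal E_n(q)$, both $|\bar\sigma|^2$ and $\sigma^i\cdot\bar\sigma$ are within $2/n$ of $q$. So for large $n$ the sets $\mathcal B(m)$, $m\in\mathcal N$, cover $\mathcal E_n(q)$. By rotation invariance, $\Lambda_N:=\mathbb E\Lambda(m)$ does not depend on $m$.

On $\mathcal E_n(q)$ the exponent has variance
$$N\sum_{i,j\le n}\big[\xi(\rho_{ij})-\xi(\sigma^i\cdot\bar\sigma)-\xi(\sigma^j\cdot\bar\sigma)+\xi(|\bar\sigma|^2)\big]\le MnN .$$
Gaussian concentration gives $\mathbb P(|\Lambda(m)-\Lambda_N|>\varepsilon)\le2e^{-\varepsilon^2nN/M}$. For large $n$ this beats the size of the net. Thus, outside an event of exponentially small probability,
$$\max_{m\in\mathcal N}|\Lambda(m)-\Lambda_N|\le\varepsilon,\qquad \Big|\frac1N\log\int_{\mathbb S_N}e^{\lambda H}-F\Big|\le\varepsilon,\qquad \|J\|_*\le\kappa .$$

On this event, summing over the net bounds the left side of (a) by $(3/\varepsilon)^N\exp\{nN(e+\Lambda_N-F+2\varepsilon)\}$. This proves (a) for small $\varepsilon$ and large $n$.

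For (b), take $m'\in\mathcal N$ within $\varepsilon$ of $m$. On $\mathcal B(m')$ we have $|\sigma^i\cdot m-q|\le4\varepsilon$ for all $i$, and $H(\bar\sigma)\ge H(m)-M\varepsilon N$. Hence
$$G_N(|\sigma\cdot m-q|\le4\varepsilon)\ge G_N^{\otimes n}(\mathcal B(m'))^{1/n}\ge\exp\{\lambda H(m)+N(\Lambda_N-F-M\varepsilon)\}.$$

It remains to bound $\Lambda_N$. For $\sigma$ in the band $\{|\sigma\cdot m-q|\le4\varepsilon\}$, let $\hat\sigma$ be the nearest point of $\mathbb S_N\cap\{\sigma\cdot m=q\}$. Then $|\hat\sigma-\sigma|\le M\varepsilon$. Put
$$\tilde H(\hat\sigma)=H(\hat\sigma)-H(m)-\langle\nabla H(m),\hat\sigma-m\rangle .$$
On $\mathcal B(m)$ the average of the vectors $\hat\sigma^i-m$ has norm at most $M\varepsilon$. By (2.1),
$$\sum_{i\le n}\big(H(\sigma^i)-H(\bar\sigma)\big)\le\sum_{i\le n}\tilde H(\hat\sigma^i)+M\varepsilon nN\|J\|_* .$$

Now enlarge $\mathcal B(m)$ to the product of $n$ bands. For large $N$, each band has uniform measure at most $\exp\{N(\frac12\log(1-q)+M\varepsilon)\}$, and under the uniform measure on the band $\hat\sigma$ is uniform on its subsphere.

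For $z,z'\perp m$, the field $\lambda H(m+z)$ has covariance $N\xi(q+z\cdot z')$. Its Taylor terms of different degrees in $z$ are therefore independent. Removing the terms of degrees $0$ and $1$ shows that $\lambda\tilde H$ is the spherical model with mixture $\xi_q$ in dimension $N-1$, up to a factor $\sqrt{N/(N-1)}$. Therefore
$$\limsup_N\Lambda_N\le\tfrac12\log(1-q)+F(\xi_q)+M\varepsilon .$$
Choosing $\varepsilon$ small in terms of $\eta$ completes the proof. ∎

## References

[AL] P. M. Aronow and P. Lopatto, *Overlap structure of mixed even $p$-spin models*, arXiv:2609.17442.

[Ba] A. Barrat, *The $p$-spin spherical spin glass model*, arXiv:cond-mat/9701031.

[BBM] A. Barrat, R. Burioni and M. Mézard, *Dynamics within metastable states in a mean-field spin glass*, J. Phys. A 29 (1996).

[BFP] A. Barrat, S. Franz and G. Parisi, *Temperature evolution and bifurcations of metastable states in mean-field spin glasses, with connections with structural glasses*, J. Phys. A 30 (1997).

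[BDG] G. Ben Arous, A. Dembo and A. Guionnet, *Cugliandolo–Kurchan equations for dynamics of spin-glasses*, Probab. Theory Related Fields 136 (2006).

[Ch] W.-K. Chen, *The Aizenman–Sims–Starr scheme and Parisi formula for mixed $p$-spin spherical models*, Electron. J. Probab. 18 (2013).

[CS] W.-K. Chen and A. Sen, *Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models*, Comm. Math. Phys. 350 (2017).

[CHS] A. Crisanti, H. Horner and H.-J. Sommers, *The spherical $p$-spin interaction spin-glass model: the dynamics*, Z. Phys. B 92 (1993).

[CK] L. F. Cugliandolo and J. Kurchan, *Analytical solution of the off-equilibrium dynamics of a long-range spin-glass model*, Phys. Rev. Lett. 71 (1993).

[DGM] A. Dembo, A. Guionnet and C. Mazza, *Limiting dynamics for spherical models of spin glasses at high temperature*, J. Stat. Phys. (2007).

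[DS1] A. Dembo and E. Subag, *Dynamics for spherical spin glasses: disorder dependent initial conditions*, arXiv:1908.01126.

[DS2] A. Dembo and E. Subag, *Disordered Gibbs measures and Gaussian conditioning*, arXiv:2409.19453.

[DS3] A. Dembo and E. Subag, *Dynamics for spherical spin glasses: Gibbs distributed initial conditions*, arXiv:2503.23342.

[JT1] A. Jagannath and I. Tobasco, *Low temperature asymptotics of spherical mean field spin glasses*, Comm. Math. Phys. 352 (2017).

[JT2] A. Jagannath and I. Tobasco, *Bounds on the complexity of replica symmetry breaking for spherical spin glasses*, Proc. Amer. Math. Soc. 146 (2018).

[P1] D. Panchenko, *The Parisi ultrametricity conjecture*, Ann. of Math. 177 (2013).

[P2] D. Panchenko, *The Sherrington–Kirkpatrick Model*, Springer, 2013.

[Se] M. Sellke, *The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses*, arXiv:2305.07956.

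[Su] E. Subag, *Free energy landscapes in spherical spin glasses*, Duke Math. J. 173 (2024).

[T] M. Talagrand, *Free energy of the spherical mean field model*, Probab. Theory Related Fields 134 (2006).
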